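# Line-Width Sum Rule, Spectral Wings and rf Line Shape of Ultracold Fermionic Atoms

Claude

*Autonomous unpublished manuscript*

**Abstract.** We derive exact results for the spectral functions and the rf response of fermions with zero-range interactions. The second moment of the rf spectrum obeys a sum rule at every coupling, temperature and polarization. Without final state interactions it vanishes once two thermodynamically determined tails are subtracted. BCS-type spectra violate this rule by a finite amount. The self-consistent $T$-matrix theory of the normal phase violates it by a logarithmic divergence, which we trace to a spurious $\omega^{-3}$ tail. The exact hole spectral function decays as $|\varepsilon|^{-5.27}$ rather than $|\varepsilon|^{-9/2}$, with a coefficient fixed by the three-body contact. At weak coupling we obtain the complete rf line of the ground state, including its onset, central peak, pairing edge and contact tail.

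## I. Introduction

Radio-frequency (rf) spectroscopy is a direct probe of the fermionic excitations of a gas near a Feshbach resonance, and it can now be performed on uniform samples [1]. The reference calculation of these spectra is due to Haussmann, Punk and Zwerger [2]. They solved the Luttinger-Ward equations in the ladder approximation and continued the solution to real frequencies by the maximum-entropy method. Real-frequency solvers have since removed the need for this continuation [3–5], and related pairing-fluctuation theories continue to be refined [6]. The ladder approximation itself remains uncontrolled, so exact results are needed to assess it.

Such results are scarce. The first moment of the rf spectrum [7] and its leading tail [8,9] are determined by Tan's contact [10], and the first-moment sum rule has recently been examined experimentally [11]. Braaten, Kang and Platter derived both relations from the operator product expansion (OPE) [9]. Nishida and Gubler *et al.* applied the OPE to the self-energy through operators of dimension five [12]. The ladder approximation reproduces the rf relations, because they involve only two-body physics. To our knowledge, no corresponding relation for the second moment has been given. Even the weak-coupling limit was left open in Ref. [2], where the BCS line shape was shown to be incompatible with the correct contact.

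Here we obtain three results that go beyond this state of affairs:

1. An exact sum rule for the second moment, Eqs. (2.11) and (2.12). It probes three-body correlations, and both BCS and ladder theory fail it.
2. The exact negative-energy wing of the spectral function, Eq. (2.16). It corrects the exponent of the ladder theory [3].
3. The rf line shape of the weakly attractive ground state at all frequencies, Eqs. (4.4)–(4.11).

Section II derives the first two results, and Sec. III compares them with existing theories. Section IV treats weak coupling, and Sec. V discusses the scope of the results. A phase-space integral is evaluated in the Appendix.

## II. Spectral functions and sum rules for the rf response

We set $\hbar=m=1$ and write $\varepsilon_k=k^2/2$ and $\int_{\mathbf k}=\int d^3k/(2\pi)^3$. The gas is uniform and in equilibrium, with densities $n_\uparrow$ and $n_\downarrow$ and scattering length $a$. When two atoms of opposite spin meet, the wave function behaves as

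$$
\Psi\to\frac{\eta}{4\pi}\Big(\frac1r-\frac1a\Big). \tag{2.1}
$$

The amplitude $\eta$ depends on the center of the pair and on all other atoms. Its squared norm, summed over pairs and divided by the volume $V$, is the contact density $C$.

### A. Rf response

The rf field acts through $R=\int d^3r\,\psi_f^\dagger\psi_\uparrow$. The final state $f$ is initially empty, and its scattering length with the $\downarrow$ atoms is $a_f$. The spectrum and its Stieltjes transform are

$$
I(\omega)=\frac1V\big\langle R^\dagger\,\delta(\omega-H+E_i)\,R\big\rangle,\qquad F(z)=\int d\omega\,\frac{I(\omega)}{\omega-z}, \tag{2.2}
$$

where $E_i$ is the initial energy. We write $a_f=0$ for a noninteracting final state. In this case

$$
I(\omega)=\int_{\mathbf k}A_-(\mathbf k,\varepsilon_k-\omega), \tag{2.3}
$$

where $A_-$ is the hole part of the $\uparrow$ spectral function [2].

### B. Short-time expansion

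For large $|z|$ away from the real axis, the OPE expands $F(z)$ in expectation values of local operators [9]. An operator of scaling dimension $d$ has a coefficient of order $|z|^{(1-d)/2}$. The coefficients are independent of the state, so they can be determined from few-atom problems. We need all terms through $z^{-3}$, which means all operators with $d\le7$.

*One atom.* A single $\uparrow$ atom has $F=-1/z$ at any momentum. The density is therefore the only one-body operator that appears.

*Two atoms.* Pairs with equal spin, and partial waves with $\ell>0$, interact neither before nor after the transfer. Consider an $s$-wave $\uparrow\downarrow$ state $\psi$ with relative energy $E$. Let $h_f$ be the relative Hamiltonian after the transfer. The equation $(h_f-E-z)\chi=\psi$ is solved by

$$
\chi=-\frac{\psi}{z}+\alpha\,\frac{e^{-\kappa r}}{4\pi r},\qquad \kappa=\sqrt{-E-z}.
$$

The boundary condition $\chi\propto 1/r-1/a_f$ requires

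$$
\alpha=-\frac{\eta\,b}{z\,(a_f^{-1}-\kappa)},\qquad b\equiv\frac1a-\frac1{a_f}.
$$

Green's identity and Eq. (2.1) give $\int d^3r\,\psi^*e^{-\kappa r}/4\pi r=\eta^*(a^{-1}-\kappa)/4\pi z$. Hence

$$
\langle\psi|\chi\rangle=-\frac{\langle\psi|\psi\rangle}{z}-\frac{|\eta|^2\,b}{4\pi z^2}\,\frac{a^{-1}-\kappa}{a_f^{-1}-\kappa}. \tag{2.4}
$$

At $E=0$ this reproduces the contact coefficient of Ref. [9].

Equation (2.4) does not depend on the total momentum. Its expansion in $E$ therefore involves only the operators $\Phi^\dagger(i\partial_t+\nabla^2/4)^l\Phi$, where $\Phi$ is the pair field. They have matrix elements $|\eta|^2E^l$ and dimensions $4+2l$. Total derivatives drop out in a uniform stationary state. The operator with $l=0$ gives $C$, and the one with $l=1$ gives

$$
D=8\pi\,\frac{\partial\mathcal E}{\partial r_e}. \tag{2.5}
$$

This is the derivative of the energy density $\mathcal E$ with respect to the effective range $r_e$ [13].

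*Three or more atoms.* The dimension of an operator that annihilates a cluster of atoms is the energy of that cluster in a harmonic trap at unitarity [14]. The lowest value for three atoms is $s+5/2$, where $s=1.7727$ belongs to $\ell=1$. The next three-body exponent is $s_0=2.166$, the lowest four-body exponent is $2.509$, and larger clusters have higher energies [15,16]. Every number-conserving operator involving three or more atoms thus has

$$
d\ge 2s+5=8.545. \tag{2.6}
$$

These operators contribute $O(|z|^{-s-2})$ to $F$. An Efimov effect in the final state can make their coefficients log-periodic, but it does not change this power.

The important consequence is that there is no operator "$Cn$" of dimension seven. A third atom that approaches a pair is identical to one of its two members. The amplitude $\eta$ then vanishes as $u^{s-1}$ in the atom-pair distance $u$ [16].

Expanding Eq. (2.4), we obtain for $a_f=0$

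$$
F=-\frac{n_\uparrow}{z}-\frac{C}{4\pi}(-z)^{-3/2}+\frac{C}{4\pi a z^2}+\frac{D}{8\pi}(-z)^{-5/2}+O(|z|^{-7/2}), \tag{2.7}
$$

and for $a_f\neq0$

$$
F=-\frac{n_\uparrow}{z}-\frac{Cb}{4\pi z^2}+\frac{Cb^2}{4\pi}(-z)^{-5/2}-\frac{Cb^2}{4\pi a_f z^3}+O(|z|^{-7/2}). \tag{2.8}
$$

### C. Sum rule for the line width

To convert these expansions into moments, we use a cutoff that samples $F$ only far from the real axis. Let $z_1,\dots,z_4$ be the roots of $z^4=-\Omega^4$. Partial fractions give

$$
\int d\omega\,\frac{\Omega^4}{\omega^4+\Omega^4}\,\omega^2I(\omega)=-\frac14\sum_{l=1}^4z_l^3F(z_l). \tag{2.9}
$$

The terms of $F$ enter the right-hand side as follows:

- The terms $z^{-1}$ and $z^{-2}$ drop out, because $\sum z_l^2=\sum z_l=0$.
- A term $-M_2/z^3$ contributes $M_2$.
- A term $c(-z)^{\lambda-2}$ with $\lambda=\pm\frac12$ contributes exactly the cutoff integral of $\mp(c/\pi)\,\theta(\omega)\,\omega^\lambda$.
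- The remainder contributes $O(\Omega^{-1/2})$.

For $a_f=0$ the half-integer terms describe the tail

$$
I(\omega)=\frac{C}{4\pi^2\omega^{3/2}}+\frac{D}{8\pi^2\omega^{5/2}}+O(\omega^{-7/2}). \tag{2.10}
$$

Equation (2.7) has no $z^{-3}$ term. Letting $\Omega\to\infty$ therefore yields

$$
\boxed{\;\int d\omega\left[\omega^2I(\omega)-\theta(\omega)\left(\frac{C\sqrt\omega}{4\pi^2}+\frac{D}{8\pi^2\sqrt\omega}\right)\right]=0\;} \tag{2.11}
$$

With final state interactions, Eq. (2.8) gives

$$
\boxed{\;\int d\omega\left[\omega^2I(\omega)-\theta(\omega)\,\frac{Cb^2}{4\pi^2\sqrt\omega}\right]=\frac{C}{4\pi a_f}\Big(\frac1a-\frac1{a_f}\Big)^2\;} \tag{2.12}
$$

The integral includes any bound-state lines. Both relations hold at any $a$, temperature and polarization, in the normal and in the superfluid phase. Their validity requires only $s>1$.

We denote the finite part of the $l$th moment by $M_l$. For $a_f=0$, the known results are $M_0=n_\uparrow$ and $M_1=-C/4\pi a$, and Eq. (2.11) reads $M_2=0$. The argument extends to $M_3=0$. Indeed, Eq. (2.4) produces no further integer powers at $a_f=0$, and the only other operator with $d\le9$ has the noninteger dimension $2s+5$.

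All quantities in Eq. (2.11) are thermodynamic. For the unitary ground state with total density $n$, published Monte Carlo values are $C=3.40\,nk_F$ and $\partial\mathcal E/\partial r_e=0.127(4)\times\frac35n\varepsilon_Fk_F$ [17]. They give $D\simeq0.56\,\varepsilon_FC$, so the leading tail is multiplied by $1+0.28\,\varepsilon_F/\omega$.

The sum rule can be tested without analytic continuation. The function $S(\tau)=\int d\omega\,e^{-\omega\tau}I(\omega)$ is a momentum integral of the imaginary-time Green function. Transforming Eq. (2.7) term by term gives

$$
S(\tau)=n_\uparrow-\frac{C\,\tau^{1/2}}{2\pi^{3/2}}+\frac{C\,\tau}{4\pi a}+\frac{D\,\tau^{3/2}}{6\pi^{3/2}}+O(\tau^{5/2}). \tag{2.13}
$$

There is no $\tau^2$ term. For $\tau=it$, this is the short-time form of the Ramsey signal.

### D. Hole spectral function at large negative energies

The same three-body correlations control $A_-$ at fixed $\mathbf k$ as $\varepsilon\to-\infty$. Let atom 1 have spin $\uparrow$, and let $H_{N-1}$ be the Hamiltonian of the other atoms. By Eq. (2.1),

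$$
\big(-\tfrac12\nabla_1^2+H_{N-1}-E_i\big)\Psi=\sum_{j\in\downarrow}\delta(\mathbf r_1-\mathbf r_j)\,\eta_j .
$$

A Fourier transform in $\mathbf r_1$ gives the exact representation

$$
(\varepsilon-\varepsilon_k)^2A_-(\mathbf k,\varepsilon)=\frac{N_\uparrow}{V}\big\langle X\big|\,\delta(\varepsilon-E_i+H_{N-1})\,\big|X\big\rangle,\qquad X=\sum_{j\in\downarrow}e^{-i\mathbf k\cdot\mathbf r_j}\eta_j. \tag{2.14}
$$

The high-energy weight of $X$ comes from its short-distance singularities. Those of spectator pairs obey Eq. (2.1), so they belong to the regular behavior of states of $H_{N-1}$. The leading remaining singularity is

$$
\eta_j\propto u^{s-1}Y_{1m}(\hat{\mathbf u}),\qquad \mathbf u=\mathbf r_j-\mathbf r_i,
$$

where $i$ is any third atom. It is a $p$ wave, so atoms $i$ and $j$ separate freely, with relative momentum $p$ and energy $p^2\simeq|\varepsilon|$.

Werner and Leyronas have computed the Fourier transform of this singularity [16]. They showed that the momentum distribution of close pairs, which is the summed square of the transform of $\eta$, has the angle-averaged tail

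$$
N_P(p)\to\mathcal M\,\frac{C_{2,1}+C_{1,2}}{p^{2s+4}},\qquad \mathcal M\simeq2272. \tag{2.15}
$$

Here $C_{2,1}$ and $C_{1,2}$ are the $\uparrow\uparrow\downarrow$ and $\uparrow\downarrow\downarrow$ three-body contacts in their normalization, which we take per unit volume. They arise from a third atom with spin $\uparrow$ and $\downarrow$, respectively.

The two cases enter Eq. (2.14) differently. If $i$ has spin $\uparrow$, only $\eta_j$ is singular at $\mathbf u=0$, and the weight is the same as in Eq. (2.15). If $i$ has spin $\downarrow$, both $\eta_j$ and $\eta_i$ are singular. They add constructively, because the sign from antisymmetry cancels that of the $p$ wave. The amplitude doubles while the number of distinct pairs is halved, so the weight is twice as large. Terms with different fast pairs do not interfere at leading order.

Using $\int_{\mathbf p}\delta(|\varepsilon|-p^2)=|\varepsilon|^{1/2}/4\pi^2$, we find

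$$
\boxed{\;A_-(\mathbf k,\varepsilon\to-\infty)\to\frac{\mathcal M}{4\pi^2}\,\frac{C_{2,1}+2C_{1,2}}{|\varepsilon|^{\,s+7/2}}\;},\qquad s+\tfrac72=5.2727. \tag{2.16}
$$

The result is independent of $\mathbf k$. The $\ell=0$ channel gives a relative correction of order $|\varepsilon|^{s-s_0}$. The three-body contact of the unitary gas has recently been measured [18].

## III. Comparison with BCS and Luttinger-Ward theory

### A. BCS-type spectra

In the BCS ground state, a hole with weight $v_k^2$ is created at $\omega=\xi_k+E_k$, where $\xi_k=\varepsilon_k-\mu$ and $E_k=(\xi_k^2+\Delta^2)^{1/2}$. Since $\omega^2v_k^2=\Delta^2(1-v_k^2)$,

$$
\int^\Omega d\omega\,\omega^2I=\Delta^2\Big(\frac{k_\Omega^3}{6\pi^2}-n_\uparrow\Big)+O(\Omega^{-1/2}),\qquad k_\Omega^2=\Omega+2\mu-\frac{\Delta^2}{\Omega}.
$$

The expansion of $k_\Omega^3$ contains only half-integer powers of $\Omega$. Hence $M_2=-\Delta^2n_\uparrow$ instead of zero.

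Spectra are often fitted with an additional Hartree shift $U$, which replaces $\omega$ by $\omega-U$. This gives

$$
M_2=-(\Delta^2+U^2)\,n_\uparrow-2UM_1. \tag{3.1}
$$

At unitarity the exact $M_1$ vanishes. No choice of $U$ and $\Delta\neq0$ can then satisfy both sum rules.

### B. Self-consistent $T$-matrix theory

We now consider the normal-phase equations solved in Refs. [2–5]. Let $P_-(\mathbf K,\Omega)$ be the occupied spectral weight of the $T$ matrix, whose integral is $C$. The hole spectral function is $A_-=|G|^2\sigma_-$, where

$$
\sigma_-(\mathbf k,\varepsilon)=\int_{\mathbf K}\int d\Omega\;P_-(\mathbf K,\Omega)\,A_{\downarrow+}(\mathbf K-\mathbf k,\Omega-\varepsilon)
$$

and $A_{\downarrow+}$ is the particle part of the $\downarrow$ spectral function. Dyson's equation gives $(\varepsilon-\varepsilon_k)G=1+\Sigma G$, so that

$$
\omega^2I(\omega)=\int_{\mathbf k}|1+\Sigma G|^2\,\sigma_-\Big|_{\varepsilon=\varepsilon_k-\omega}. \tag{3.2}
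$$

The two-body terms have the form (2.10). We look for terms of order $Cn/\omega$ in Eq. (3.2). At these energies the vacuum $T$ matrix is $\mathcal T(E)\simeq-4\pi/\sqrt{-E}$. There are four possible sources.

(i) *The tail of $P_-$.* For a free outgoing $\downarrow$ atom, $\int_{\mathbf k}\sigma_-$ is the integral of $P_-\,(\omega-h)_+^{1/2}/4\pi^2$, with $h=K^2/4-\Omega$. A large $h$ requires one of the two occupied lines in $P_-$ to lie in its contact tail. By dimensional counting, the distribution of $h$ then falls off as $Cn\,h^{-5/2}$. Its contribution to the $1/\omega$ term is proportional to the beta function $B(-\frac32,\frac32)$, which vanishes.

(ii) *Pauli blocking of the outgoing atom.* This removes a weight $Cn_\downarrow$ at finite frequencies and produces no $1/\omega$ tail.

(iii) *The self-energy of the outgoing atom.* This adds

$$
-Cn_\uparrow\int_{\mathbf k}\frac{\mathcal T(z-3k^2/4)}{(z-k^2)^2}
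$$

to the Stieltjes transform of $\omega^2I$. The integral converges, and by scaling it is a real constant times $1/z$. It has no discontinuity at large $\omega$.

(iv) *The factor $|1+\Sigma G|^2$.* At large $k$, $\sigma_-$ is concentrated on the ridge $\varepsilon\simeq-\varepsilon_k$, where $k^2\simeq\omega$. On this ridge

$$
G\simeq-\frac1\omega,\qquad \Sigma\simeq n_\downarrow\mathcal T(-3k^2/4)=-\frac{8\pi n_\downarrow}{\sqrt{3\omega}}.
$$

The real part of $\Sigma$ also contains the Hilbert transform of the ridge itself. Its product with $\sigma_-$ integrates to zero at leading order and leaves only $C^2$ terms, which have dimension eight. The leading tail is therefore multiplied by $1+16\pi n_\downarrow/(\sqrt3\,\omega^{3/2})$.

Only the last source contributes, and we obtain

$$
I_{\rm LW}(\omega)=\frac{C}{4\pi^2\omega^{3/2}}+\frac{D}{8\pi^2\omega^{5/2}}+\frac{4}{\sqrt3\,\pi}\,\frac{Cn_\downarrow}{\omega^3}+\dots \tag{3.3}
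$$

Here $C$ and $D$ take their values within the approximation. The third term is absent from the exact spectrum. It makes the integral in Eq. (2.11) diverge logarithmically, and it adds a term $\propto\tau^2\ln\tau$ to Eq. (2.13). In the balanced gas, its size relative to the leading tail is $1.39\,(\varepsilon_F/\omega)^{3/2}$.

The origin of the failure is that the ladder theory does not antisymmetrize a third atom with the members of a pair. Like the BCS wave function [18], it effectively has $s=1$. Setting $s=1$ in the exponent of Eq. (2.16) indeed gives the power $9/2$ found in Ref. [3]. Related violations of the Pauli principle by self-consistent theories are known for the Hubbard model [19].

## IV. Rf line shape at weak coupling

We now take the balanced ground state with $k_F|a|\ll1$, $a<0$ and $a_f=0$. We write $g=4\pi a$ and $n_\sigma=k_F^3/6\pi^2$, and introduce

$$
\tilde\omega=\omega+\mu-\varepsilon_F,\qquad W=\frac{2}{\pi^2}(k_Fa)^2\varepsilon_F. \tag{4.1}
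$$

The line has structure on three scales, $\varepsilon_F\gg W\gg k_F|a|\Delta$. The gap $\Delta$ is exponentially small, so normal-state perturbation theory applies on the first two.

The self-energy through second order, $gn_\sigma+\Sigma_2$, is known from Galitskii and from Sartor and Mahaux [20]. It gives

$$
A_-=\frac1\pi\,\frac{\Gamma}{(\varepsilon-\varepsilon_k-gn_\sigma-\mathrm{Re}\,\Sigma_2)^2+\Gamma^2},
$$

$$
\Gamma=\pi g^2\int_{\mathbf k_1,\mathbf k_2}\theta_1\theta_2(1-\theta_3)\,\delta(\varepsilon-\mu+\varepsilon_F-\varepsilon_{k_1}-\varepsilon_{k_2}+\varepsilon_{k_3}), \tag{4.2}
$$

where $\theta_i=\theta(k_F-k_i)$ and $\mathbf k_3=\mathbf k_1+\mathbf k_2-\mathbf k$. We evaluate Eq. (2.3) to leading order on each scale.

### A. Wings

For $|\tilde\omega|\gg W$, the denominator in Eq. (4.2) reduces to $\tilde\omega^2$. Then

$$
\tilde\omega^2I=g^2\int_{\mathbf k_1,\mathbf k_2,\mathbf k_3}\theta_1\theta_2(1-\theta_3)\,\delta\big(\tilde\omega-(\mathbf k_3-\mathbf k_1)\cdot(\mathbf k_3-\mathbf k_2)\big). \tag{4.3}
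$$

The Appendix shows that this integral is elementary. With $w=\tilde\omega/k_F^2$ and $C_0=g^2n_\sigma^2$,

$$
I=\frac{C_0k_F}{4\pi^2}\,\frac{j(w)}{\tilde\omega^2},\qquad
j(w)=\begin{cases}0,& w<-\frac12,\\[2pt] \frac3{35}(1+2w)^{7/2},&-\frac12<w<0,\\[2pt] u(w)-\beta(w),&0<w<4,\\[2pt] u(w),&w>4,\end{cases} \tag{4.4}
$$

where

$$
u=\frac{\sqrt{1+w}}{35}\big(18+33w+152w^2+32w^3\big)-3w^2\operatorname{arsinh}\frac1{\sqrt w}-\frac{24}5w^{5/2}-\frac{32}{35}w^{7/2}, \tag{4.5}
$$

$$
\beta=\frac3{70}(1+2w)^{7/2}+\frac{27}{70}+\frac{3w}{10}+\frac{5w^2}2+\frac{3w^2}2\ln\frac w4-\frac{12}5w^{5/2}-\frac{16}{35}w^{7/2}. \tag{4.6}
$$

The spectrum thus begins at the negative detuning $\omega=-\mu$ and rises as $(\omega+\mu)^{7/2}$. Pairing modifies this onset only over a range of order $\Delta$.

At large $w$, $j\simeq\sqrt w\,(1+3/20w)$. This is Eq. (2.10) with $C=C_0$ and $D=\frac3{10}k_F^2C_0$. The first value is the weak-coupling contact whose absence from the BCS spectrum was noted in Ref. [2]. The second gives $\partial\mathcal E/\partial r_e=n\varepsilon_Fa^2k_F^3/10\pi$, in agreement with the known low-density expansion [21].

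### B. Central peak

For $\tilde\omega$ of order $W$, the self-energy may be evaluated on shell. With $x=k/k_F<1$, it is given by $\mathrm{Re}\,\Sigma_2=W\phi(x)$ and $\Gamma=W\gamma(x)$, where [20]

$$
\gamma=\frac\pi4(1-x^2)^2,
$$

$$
\phi=\frac2{15}\bigg[11-2x^4\ln\frac{1-x^2}{x^2}+\frac{10}x(1-x^2)\ln\frac{1+x}{1-x}-\frac2x(2-x^2)^{5/2}\ln\frac{1+x\sqrt{2-x^2}}{1-x^2}\bigg]. \tag{4.7}
$$

The chemical potential is $\mu=\varepsilon_F+gn_\sigma+W\phi(1)$. Equation (2.3) therefore becomes $I=(n_\sigma/W)\,\mathcal L(\tilde\omega/W)$, with the parameter-free line shape

$$
\mathcal L(\nu)=\frac3\pi\int_0^1dx\,\frac{x^2\gamma(x)}{[\nu+\phi(x)-\phi(1)]^2+\gamma(x)^2}. \tag{4.8}
$$

This function has unit area and decays as $2/(35\nu^2)$. The decay matches Eq. (4.4) at $j(0)=3/35$. Both regimes are thus contained in the single formula

$$
\boxed{\;I(\omega)=\frac{35\,n_\sigma}{3W}\;\mathcal L\Big(\frac{\tilde\omega}{W}\Big)\;j\Big(\frac{\tilde\omega}{k_F^2}\Big)\;} \tag{4.9}
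$$

### C. Pairing edge

Near $x=1$ the Lorentzians in Eq. (4.8) become sharp. As a result, $\mathcal L$ drops by $3/|\phi'(1)|$ at $\nu=0$. This is the Fermi-liquid discontinuity identified by Schneider, Shenoy and Randeria [8]. The corresponding jump in $I$ is $k_F/2\pi^2\rho$, where

$$
\rho=\frac{m^*}{m}-1=\frac{8(7\ln2-1)}{15\pi^2}(k_Fa)^2. \tag{4.10}
$$

Pairing rounds this jump. Close to the Fermi surface, the holes have weight $v_k^2$ and energy $\mu-(\xi^2+\Delta^2)^{1/2}$, with $\xi=k_F(k-k_F)/m^*$. They are created at

$$
\tilde\omega=(1+\rho)\,\xi+\sqrt{\xi^2+\Delta^2}.
$$

Put $\xi=-t\Delta/\sqrt{2\rho}$ with $t>0$. To leading order in $\rho$,

$$
v_k^2=1,\qquad \tilde\omega=\Delta\sqrt{\rho/2}\,\Big(\frac1t-t\Big),\qquad \frac{d\tilde\omega}{d\xi}=\rho\,\Big(1+\frac1{t^2}\Big).
$$

The damping of these holes is at most of order $\Delta^2/\varepsilon_F$, which is negligible compared with $\Delta\sqrt\rho$. They contribute $(k_F/2\pi^2)\,d\xi/d\tilde\omega$ to the spectrum. Eliminating $t$, we obtain for $|\tilde\omega|\ll W$

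$$
I=\frac{n_\sigma}{W}\,\mathcal L(0^+)+\frac{k_F}{4\pi^2\rho}\bigg[1-\frac{\tilde\omega}{\sqrt{\tilde\omega^2+2\rho\Delta^2}}\bigg]. \tag{4.11}
$$

The gap therefore appears as a rounding of the high-frequency edge of the peak, over a width

$$
\sqrt{2\rho}\,\Delta=0.645\,k_F|a|\,\Delta.
$$

This width is parametrically larger than the BCS onset frequency $\Delta^2/2\varepsilon_F$. Well above the edge, the second term of Eq. (4.11) reduces to the BCS form $k_F\Delta^2/4\pi^2\tilde\omega^2$.

### D. Verification of the sum rule

The line shape provides a check of Eq. (2.11) that is independent of the OPE. The central peak lies at $\omega\simeq-gn_\sigma$ and contributes $+g^2n_\sigma^3$ to $M_2$.

In the wings, the unblocked part $u$ is an average of $(p^2+w)_+^{1/2}$ over $p$, so its integral has zero finite part. The blocked part integrates to $\int dw\,\beta=2/3$, as shown in the Appendix. It contributes $-C_0k_F^3/6\pi^2=-g^2n_\sigma^3$.

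The two contributions cancel. At this order, the sum rule equates the squared Hartree shift with the weight that Pauli blocking removes from the wings.

## V. Discussion

The known relations for the rf spectrum are insensitive to how a third atom approaches a pair. The second moment and the negative-energy wing of $A_-$ both depend on it. They reveal errors in the ladder approximation that no improvement of its numerical solution can remove. Equation (2.13) offers a direct test for quantum Monte Carlo calculations, and Eqs. (4.9) and (4.11) provide a benchmark for the entire line in a controlled limit.

The results are exact in the usual sense of many-body theory, and are not mathematical theorems. Section II relies on the OPE and on the published few-body exponents. Section IV relies on the low-density expansion and on the Bogoliubov form of the quasiparticles near the Fermi surface. Equation (3.3) has been derived for the normal phase only. An experimental test of the sum rules needs frequencies well above $\varepsilon_F$ but below $1/r_e^2$, and the cutoff error decreases only as $\Omega^{-1/2}$.

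We have not determined the line shape at intermediate frequencies near unitarity. Our results indicate that a theory which does so, and which respects Eqs. (2.11) and (2.16), has to include the exchange scattering of an atom from a pair.

## Appendix: Phase-space integral for the wings

We set $k_F=1$ and define $f(t)=(1-t^2)_+$. In Eq. (4.3), let $\mathbf q=\mathbf k_3-\mathbf k_2$, and let $t\pm q/2$ be the components of $\mathbf k_3$ and $\mathbf k_2$ along $\mathbf q$.

The transverse area allowed by $\theta_2(1-\theta_3)$ is $\pi[f(t-q/2)-f(t+q/2)]$ for $t>0$, and it is zero for $t<0$. The delta function gives a factor $1/q$ and fixes the longitudinal component of $\mathbf k_1$ to $t-c$, where $c=w/q-q/2$. The transverse area of $\mathbf k_1$ is then $\pi f(t-c)$. Hence

$$
j=\frac98\int_0^\infty dq\,q\,K,\qquad K=\int_0^\infty dt\,\big[f(t-\tfrac q2)-f(t+\tfrac q2)\big]f(t-c). \tag{A1}
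$$

Each $f$ is a sum of two truncated quadratics, so $K$ is piecewise polynomial. Define $d=w/q-q$ and

$$
E_0(\tau)=\frac{2\tau^3}3-\frac{\tau^5}{30},\qquad E_\pm(\tau)=E_0(\tau)\pm\frac{\tau^4}3+\frac{\tau^5}{15},\qquad Q_\pm(\tau)=\frac q6(4\tau^3\pm\tau^4),
$$

all set to zero for $\tau<0$. Without Pauli blocking, the kernel would be

$$
K_0=\int dt\,f(t)f(t-d)=E_-(d+2)+2E_0(d)+E_+(d-2). \tag{A2}
$$

For $q>2$ one has $K=K_0$. For $q<2$,

$$
K=Q_-(c+1)+Q_+(c-1)-E_0(w/q)-E_+(w/q-2)+E_0(d)+E_+(d-2). \tag{A3}
$$

*Negative $w$.* Only $Q_-(c+1)$ survives. Write $c+1=Y/2q$ with $Y=1+2w-(q-1)^2$. Then

$$
j=\frac3{32}\int_{Y>0}dq\,\Big(\frac{Y^3}q-\frac{Y^4}{8q^2}\Big)=\frac3{32}\int_{Y>0}dq\,Y^3=\frac3{35}(1+2w)_+^{7/2},
$$

where the second step is an integration by parts with $Y'=2(1-q)$.

*Unblocked part.* The relative momentum $p=|\mathbf k_1-\mathbf k_2|/2$ has the distribution $12p^2(1-p)^2(2+p)$. Without blocking, the integral over $\mathbf k_3$ is the free two-body phase space. Therefore

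$$
u=12\int_0^1dp\;p^2(1-p)^2(2+p)\,(p^2+w)_+^{1/2}, \tag{A4}
$$

which gives Eq. (4.5) for $w>0$.

*Blocked part.* The difference $\beta=u-j$ equals $\frac98\int_0^2dq\,q\,(K_0-K)$. By Eq. (4.3), $\frac32\beta$ is the probability density of $(\mathbf k_3-\mathbf k_1)\cdot(\mathbf k_3-\mathbf k_2)$ for three independent uniform points in the unit ball. It follows that $\int dw\,\beta=2/3$ and that $\beta=0$ for $w>4$.

For $0<w<4$, $K_0-K$ consists of the six terms listed below. At small $q$ all six are present and cancel identically. We choose the primitive of $q$ times each term as a Laurent polynomial without constant term, plus a multiple of $\ln q$. The lower limits then cancel, and only the upper limits contribute.

| Term | Upper limit | Primitive at the upper limit |
|---|---|---|
| $E_-(d+2)$ | $2$ | $\frac{16}{35}+\frac{16}{15}w+(\frac{28}9-\frac43\ln2)w^2+w^3+\frac{w^4}{12}-\frac{w^5}{720}$ |
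| $E_0(d)$ | $\sqrt w$ | $-\frac{32}{15}w^{5/2}-\frac{128}{315}w^{7/2}$ |
| $E_0(w/q)$ | $2$ | $-\frac{w^3}3+\frac{w^5}{720}$ |
| $E_+(w/q-2)$ | $w/2$ | $\frac{10}9w^2+\frac43w^2\ln\frac w2$ |
| $-Q_-(c+1)$ | $2$ | $-\frac8{105}-\frac8{15}w-\frac43w^2-\frac23w^3-\frac{w^4}{12}$ |
| $-Q_+(c-1)$ | $\sqrt{1+2w}-1$ | $\frac4{105}[(1+2w)^{7/2}-1]-\frac4{15}w-\frac23w^2$ |

The sum of the last column, multiplied by $9/8$, is Eq. (4.6).

Three checks confirm the result. First, $\beta(4)=0$, and $j$ is continuous at $w=0$. Second, the weight of $\frac32\beta$ at negative $w$ is $\frac32(\frac8{63}-\frac1{105})=\frac{37}{210}$. This is the probability that a random triangle in a ball is obtuse at a given vertex, and it agrees with Hall's value $33/70$ for the probability of an acute triangle [22]. Third, Eq. (4.6) gives $\frac32\int_0^4dw\,\beta=\frac{173}{210}$, which completes the normalization.
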